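# Estimation in competing risks models with an arbitrary copula

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider estimation of the marginal distributions of $d$ competing risks whose copula is known. Limit theory for the copula-graphic estimator has so far concentrated on Archimedean copulas. Treating this estimator as the empirical solution of a nonlinear Volterra equation, we show that it converges at rate $n^{-1/(\lceil d/2\rceil+1)}$, uniformly over all copulas and continuous margins. The loss is the probability of misclassifying survival status. No estimator improves on this worst-case rate by more than a logarithmic factor. Root-$n$ estimation is therefore possible under every copula if $d=2$, and impossible under some copulas if $d\ge3$. For smooth copulas, including Gaussian and $t$ copulas of any dimension, the estimator is asymptotically Gaussian and efficient.

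## 1. Introduction

In a competing risks model a subject has latent failure times $T_1,\dots,T_d$, and we observe only $X=\min_jT_j$ and its cause $J$. These data do not determine the marginal distribution functions $F_j$ of the latent times (Tsiatis [19]). A common remedy is to fix their copula $\mu$ and leave the margins unspecified, so that

$$\Pr(T_1>t_1,\dots,T_d>t_d)=1-\Phi(F_1(t_1),\dots,F_d(t_d)),\tag{1.1}$$

where $\Phi(u)=\mu\{v:v_j\le u_j\text{ for some }j\}$. For $d=2$ this is the usual model for sensitivity analysis of dependent censoring. Possible choices of $\mu$ are

(i) the independence copula, which leads to the Kaplan–Meier estimator;

(ii) Archimedean copulas, such as those generated by a shared frailty;

(iii) Gaussian and $t$ copulas, which allow a different association for each pair of causes, and the singular copulas of common shock models.

Zheng and Klein [22] proved that for $d=2$ the margins are identified if $\mu$ charges every open set. They introduced the copula-graphic estimator and showed that it is consistent. Carrière [6] related the margins of $d$ risks to the observable law by a system of nonlinear differential equations. Distribution theory was developed in case (ii), where the estimator has a closed form. Rivest and Wells [16] obtained its weak convergence, Braekers and Veraverbeke [4] added a covariate, and Lo and Wilke [14] treated several causes; see also Emura and Chen [11]. Chen [7] studied nonparametric maximum likelihood in regression models with an assumed copula, under regularity conditions. Recent methods that also estimate the dependence use parametric margins [9] or Archimedean copulas [18].

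To our knowledge two questions have remained open. The first is the limit distribution of the copula-graphic estimator under a general copula. The path $F=(F_1,\dots,F_d)$ starts at a corner of the unit cube, where the second derivatives of common copulas, the Gaussian among them, are unbounded. The second is whether knowledge of the copula is by itself enough for estimation at rate $\sqrt n$.

We answer both questions by the method that Dabrowska [10], building on Bagdonavičius and Nikulin [1], developed for transformation models. There an unknown function is defined, for every law of the data, as the solution of a nonlinear Volterra equation. It is estimated by solving that equation forward in time with the empirical law as input, and the error is expressed through a product integral. With $G_j(t)=\Pr(X\le t,J=j)$ and $\Phi_j=\partial\Phi/\partial u_j$, the equation for our model is

$$F_j(t)=\int_0^t\frac{dG_j(s)}{\Phi_j(F(s))},\qquad j=1,\dots,d,\tag{1.2}$$

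and its empirical solution is the copula-graphic estimator.

The proofs in [10] rest on bounded coefficients and Gronwall's inequality. Here the derivatives $\Phi_j$ may vanish or fail to exist. We replace Gronwall's inequality by a comparison of two solutions that eliminates two causes at a time. This produces the exponent

$$\alpha_d=\frac1{\lceil d/2\rceil+1},$$

which equals $1/2$ for two risks, $1/3$ for three or four, and $1/4$ for five or six. A lower bound shows that it is the right one. For smooth copulas the product integral turns out to be a stochastic matrix, so it cannot amplify errors made near the corner. This leads to the limit theorem.

Section 2 states the results, Section 3 gives examples, and Section 4 discusses their scope. Sections 5–8 contain the proofs.

## 2. Main results

### 2.1. The model

We observe $n$ independent copies $(X_i,J_i)$ of the following pair, with $d\ge2$.

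**Condition 2.0.**

(i) The vector $V\in(0,1)^d$ has a known distribution $\mu$ with uniform margins.

(ii) Each $F_j:[0,\infty)\to[0,1]$ is continuous and nondecreasing, $F_j(0)=0$, and $T_j=\inf\{t:F_j(t)\ge V_j\}$.

(iii) $X=\min_jT_j$. If $X<\infty$, then $J$ is an index with $T_J=X$, and otherwise $J=0$. Ties may be resolved by any rule, possibly random and unknown.

The margins may be defective, which allows follow-up to end at a fixed time. The functions $G_j$ are continuous, and $G=\sum_jG_j$ satisfies $G=\Phi(F)$.

Some features of $F$ may be invisible. If $V_1=V_2$ and $F_2<F_1$, for example, the second cause never occurs. We therefore put $E(u)=\{v:v_j\le u_j\text{ for some }j\}$ and measure errors by the pseudometric

$$D(u,u')=\mu\big(E(u)\,\triangle\,E(u')\big)=2\Phi(u\vee u')-\Phi(u)-\Phi(u').$$

Thus $D(F(t),F'(t))$ is the probability that the margins $F$ and $F'$ disagree on whether a subject has failed by time $t$. It controls individual margins wherever $\mu$ has mass. In particular, if $\mu$ dominates $\kappa$ times Lebesgue measure, then

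$$\kappa\,|u_j-u_j'|\prod_{l\ne j}(1-u_l\vee u_l')\le D(u,u').\tag{2.1}$$

### 2.2. Estimation under an arbitrary copula

Let $\hat G_j(t)=n^{-1}\sum_i1(X_i\le t,J_i=j)$ and $\hat G=\sum_j\hat G_j$. The estimator $\hat F$ starts at $0$ and is constant between observed failure times. At the $i$th smallest failure time, with cause $j$, its $j$th coordinate is raised to the smallest value for which $\Phi(\hat F)=i/n$. Such a value exists because $\Phi$ is continuous and equals one when $u_j=1$. This recursion solves (1.2) one observation at a time and requires no derivatives. For $d=2$ it is the estimator of [22].

Below, $C_d$ and $c_d$ are positive constants that depend only on $d$.

**Proposition 2.1.** *Suppose that Condition 2.0 holds.*

(i) *Let $F'$ be another vector of margins, used with the same copula, and let $\eta=\max_j\sup_t|G_j'(t)-G_j(t)|$. Then*
$$\sup_tD(F'(t),F(t))\le C_d\,\eta^{1/\lceil d/2\rceil}.$$
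*The same holds for $F'=\hat F$ and $G_j'=\hat G_j$. Hence $E(F(t))$ is identified up to a $\mu$-null set, and $\sup_tD(\hat F(t),F(t))\to0$ almost surely.*

(ii) *We have* $\mathrm E\sup_tD(\hat F(t),F(t))\le C_d\,n^{-\alpha_d}$.

(iii) *For $d=2$ the constant in* (i) *can be taken to be $4$, and for all $x>0$,*
$$\Pr\Big(\sup_tD(\hat F(t),F(t))>x\Big)\le4e^{-nx^2/8}.$$

The proof is in Section 6. Since $\eta$ does not involve $\mu$, the bound in (iii) holds simultaneously for all copulas compatible with the law of the data. A sensitivity analysis over copulas thus needs no correction for multiplicity.

### 2.3. A lower bound

We have $D(u,F(t))\ge|\Phi(u)-G(t)|$, so the rate $n^{-1/2}$ for two risks cannot be improved. For more risks, the slower rate is due to the problem and not to the estimator.

**Proposition 2.2.** *Let $d\ge3$.*

(i) *For all large $n$ there are an absolutely continuous copula $\mu$ and a time $t_0$ such that every estimator $\tilde F$, which may depend on $\mu$, satisfies*
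$$\sup_F\Pr\Big(D(\tilde F(t_0),F(t_0))\ge\frac{c_d\,n^{-\alpha_d}}{\log n}\Big)\ge\frac13 .$$
*The supremum is over proper continuous margins with $G(t_0)\le1/2$.*

(ii) *There is a single absolutely continuous copula for which this holds for infinitely many $n$, with $t_0$ depending on $n$ and with $(\log n)^2$ in place of $\log n$.*

The proof is in Section 7.

### 2.4. Weak convergence and efficiency

Write $\Phi_{lj}$ for the second partial derivatives of $\Phi$.

**Condition 2.1.**

(i) The measure $\mu$ is absolutely continuous. On $(0,1)^d$ the function $\Phi$ is twice continuously differentiable and all $\Phi_j$ are positive.

(ii) Either $d=2$, or there is a constant $K$ such that $|\Phi_{lj}(u)|\le K/\max(u_l,u_j)$ for all $l,j$ and all $u\in(0,1/2]^d$.

(iii) $F_j(t)>0$ for all $j$ and all $t>0$.

For two risks nothing is assumed about the derivatives at the boundary of the square. The bound in (ii) is of the type used by Segers [17] for empirical copula processes.

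Define a matrix-valued measure on $\{t>0:G(t)<1\}$ by

$$dA_{lj}=-\frac{\Phi_{lj}(F)}{\Phi_l(F)}\,dF_j\quad(l\ne j),\qquad dA_{ll}=-\sum_{j\ne l}dA_{lj}.$$

Let $\mathcal P(s,t)=\prod_{(s,t]}(I+dA)$ be its product integral [12]. An increment of $\Phi$ in $u_l$ is the mass of a set that shrinks as $u_j$ grows, so $\Phi_{lj}\le0$ for $l\neq j$. Hence $\mathcal P(s,t)$ is a stochastic matrix. Put

$$\varphi_{tj}(X,J)=1(X\le t)\,\frac{\mathcal P_{Jj}(X,t)}{\Phi_j(F(t))}.\tag{2.2}$$

**Proposition 2.3.** *Suppose that Conditions 2.0 and 2.1 hold. Let $0<a<b$ and $G(b)<1$.*

(i) *Uniformly in $t\in[a,b]$,*
$$\hat F_j(t)-F_j(t)=\frac1n\sum_{i=1}^n\{\varphi_{tj}(X_i,J_i)-\mathrm E\varphi_{tj}\}+o_P(n^{-1/2}).$$
*The process $\sqrt n(\hat F-F)$ converges weakly in $\ell^\infty([a,b])^d$ to a centered Gaussian process with covariances $\operatorname{cov}(\varphi_{sl},\varphi_{tj})$.*

(ii) *For each $t\in[a,b]$, the estimator $\hat F(t)$ is regular and asymptotically efficient in the model of Condition 2.0.*

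The proof is in Section 8.

## 3. Examples

**Example 3.1.** Two risks. Put $e(s,t)=\exp\{-\int_s^t(dA_{12}+dA_{21})\}$. Solving the forward equation for $\mathcal P$ gives

$$\varphi_{t1}=\frac{1(X\le t)}{\Phi_1(F(t))}\Big\{1(J=1)\,e(X,t)+\int_X^te(s,t)\,dA_{21}(s)\Big\}.$$

Under independence, $A_{21}$ and $A_{12}$ are the cumulative hazards of $T_1$ and $T_2$, and $e(s,t)=(1-G(t))/(1-G(s))$. After centering we recover the influence function of the Kaplan–Meier estimator. In this case (2.1) and Proposition 2.1(iii) give an inequality of the kind proved by Bitouzé, Laurent and Massart [2].

**Example 3.2.** Gaussian and $t$ copulas. Let the correlation matrix $(\rho_{lj})$ be nonsingular, and let $z_i$ be the marginal quantile of order $u_i$. We have $\Phi_j(u)=\Pr(V_l>u_l,\ l\ne j\mid V_j=u_j)$.

In the Gaussian case this is a smooth positive function of $z$ with bounded gradient, and $u_i\,dz_i/du_i$ is bounded on $(0,1/2]$. Hence $|\Phi_{ij}|\le K/u_i$, and Condition 2.1(ii) follows by symmetry.

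For the $t$ copula with $\nu$ degrees of freedom, $\Phi_j$ is a fixed multivariate $t$ survival function evaluated at $w_l=(z_l-\rho_{lj}z_j)(\nu+z_j^2)^{-1/2}$, $l\ne j$. Its $l$th partial derivative is $O(1/(1+|w_l|))$. Moreover $(1+|z_i|)|\partial w_l/\partial z_i|=O(1+|w_l|)$ and $u_i\,dz_i/du_i=O(1+|z_i|)$. The same bound follows.

Proposition 2.3 thus covers both families in every dimension, with no comparison between the lower tails of the $F_j$.

**Example 3.3.** Common shocks. Under a Marshall–Olkin copula several latent times can coincide with positive probability, and Condition 2.1 fails. Proposition 2.1 still applies, whichever of the tied causes is recorded.

## 4. Discussion

Propositions 2.1 and 2.2 determine the worst-case exponent for every number of risks. They leave a logarithmic gap when $d\ge3$. The copulas used for the lower bound have structure on many scales, and Proposition 2.3 shows that the slow rates do not occur in the usual smooth families. We do not know the weakest condition at the corner under which that proposition holds for $d\ge3$.

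Efficiency refers to the model in which defective margins are allowed. By Lemma 5.4, this model places no restriction on the law of the data beyond continuity. For this reason the plug-in solution needs no correction. In regression models with covariates the law is restricted, and a correction like the Fredholm equation of [10] would be needed in general. We do not pursue this here.

## 5. Some auxiliary results

A *sweep* is a continuous, coordinatewise nondecreasing path $F$ in $[0,1]^d$, together with the variables $X,J$ that it defines as in Condition 2.0. Each cause removes the mass of $\mu$ in the order of its own coordinate, much as in the simultaneous eating algorithm of Bogomolnaia and Moulin [3]. Sweeps start at $0$ unless stated otherwise.

Two sweeps $(F,X,J)$ and $(F',X',J')$ are always defined with the same $V$. Therefore

$$D(F'(t),F(t))=2\Pr(X\wedge X'\le t)-G(t)-G'(t).\tag{5.1}$$

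We identify nondecreasing functions with measures. We write $\Delta_j=G_j'-G_j$ and $G_B=\sum_{j\in B}G_j$, and for an interval $I$,

$$\omega(I)=\max_j\sup_{(s,t]\subset I}|\Delta_j(t)-\Delta_j(s)|.$$

For a fixed sample, the estimator is a sweep on an enlarged time axis. At each observed failure time we insert an interval. On it $F$ stays constant, while the relevant coordinate of $\hat F$ moves continuously to its new value and removes mass $1/n$. Then $G_j'=\hat G_j$ on the original axis, and $G_j'$ interpolates the jumps monotonically. Probabilities in the lemmas below refer to a new subject, with the sample held fixed.

For $F'=\hat F$ and nonrandom $I$ we have, with an absolute constant $C$,

$$\mathrm E\,\omega(I)\le Cd\,\sqrt{G(I)/n}.\tag{5.2}$$

To see this, condition on the number of failures of cause $j$ in $I$ and apply the Dvoretzky–Kiefer–Wolfowitz inequality [15]. The number itself has variance at most $nG(I)$.

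The first lemma is an instance of the principle that monotone maps which conserve mass are $L^1$ contractions [8].

**Lemma 5.1.** *If $X'<X$, then $F'_{J'}(X')>F_{J'}(X')$. If $0<X\le X'$ and $X<\infty$, then $F_J'(X)\le F_J(X)$. Consequently*

$$\Phi(F'\vee F)(t)-\Phi(F)(t)\le\sum_j\int_{(0,t]}1(F_j'>F_j)\,d\Delta_j.\tag{5.3}$$

*This remains true if $F(0)\ne0$.*

*Proof.* In the first case $F_{J'}(X')<V_{J'}\le F'_{J'}(X')$. In the second, $F_J'(s)<V_J\le F_J(X)$ for all $s<X$, and we let $s\uparrow X$. It follows that

$$\Pr(X\wedge X'\le t)\le\Pr(X=0)+\sum_j\int_{(0,t]}\{1(F_j'>F_j)\,dG_j'+1(F_j'\le F_j)\,dG_j\}.$$

Subtracting $\Pr(X\le t)$ gives (5.3). $\square$

Let $I=(a,b]$ and $B\subset\{1,\dots,d\}$. We call an event $H$ *confined to $(I,B)$* if the following hold on $H$: $X\wedge X'>a$; $J\in B$ whenever $X\le b$; and $J'\in B$ whenever $X'\le b$. For such an event and $t\in[a,b]$, put

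$$Z_H(t)=\Pr(H,\ X\wedge X'\le t)-G_B((a,t]).$$

**Lemma 5.2.** *Let $H$ be confined to $(I,B)$, and let $m=|B|$.*

(i) *If $m\le2$, then $Z_H\le3\omega(I)$.*

(ii) *Let $m\ge3$, and divide $I$ into consecutive intervals $I_l$ with $G(I_l)\le\rho$. Suppose that $L_l\ge0$ bounds $Z_{H^*}$ for every event $H^*$ confined to $(I_l,B^*)$ with $|B^*|=m-2$. Then*
$$Z_H\le(m+2)\{\rho+m\omega(I)\}+m\omega(I)+\sum_l\{\omega(I_l)+L_l\}.$$

*Proof.* On $H$, the event $\{X\le t\}$ coincides with $\{V_j\le F_j(t)\text{ for some }j\in B\}$. Also $\Pr(H,X\in I')\le G_B(I')$ for every interval $I'\subset I$. The same is true of the second sweep.

(i) Fix $t$. Let $s$ be the last point of $[a,t]$ at which one of the vectors $(F_j)_{j\in B}$ and $(F_j')_{j\in B}$ dominates the other. If there is no such point, let $s=a$. On $H$ the events $\{X\le s\}$ and $\{X'\le s\}$ are nested, so

$$\Pr(H,X\wedge X'\le s)\le\max\{G_B((a,s]),G_B'((a,s])\}.\tag{5.4}$$

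If $s<t$, then by continuity we can write $B=\{p,q\}$, where $F_p'>F_p$ and $F_q'<F_q$ throughout $(s,t]$. By Lemma 5.1,

$$\Pr(H,\ s<X\wedge X'\le t)\le G_p'((s,t])+G_q((s,t]).\tag{5.5}$$

Adding (5.4) and (5.5) proves (i).

(ii) Put $\rho'=\rho+m\omega(I)$. During any $I_l$, each sweep removes mass at most $\rho'$ from $H$. Hence $Z_H$ increases by at most $\rho'$ over any part of $I_l$.

Suppose that $I_l=(s,t]$ and $Z_H(s)>m\rho'+m\omega(I)$. Then

$$\Pr(H,X'\le s<X)\ge Z_H(s)>m\rho',\qquad \Pr(H,X\le s<X')\ge Z_H(s)-m\omega(I)>m\rho'.$$

By the first inequality, $\Pr(H,\ X>s,\ V_p\le F_p'(s))>\rho'$ for some $p\in B$. The first sweep cannot remove all of this mass during $I_l$, so $F_p(t)<F_p'(s)$. Likewise, the second inequality gives $q\in B$ with $F_q'(t)<F_q(s)$. Monotonicity of the paths shows that $p\ne q$.

On $\{X\wedge X'>s\}$ we have $V_p>F_p(t)$ and $V_q>F_q'(t)$. So on this event neither $\{X\le t,J=p\}$ nor $\{X'\le t,J'=q\}$ can occur. Therefore

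$$H^*=\big(H\cap\{X\wedge X'>s\}\big)\setminus\big(\{X'\le t,J'=p\}\cup\{X\le t,J=q\}\big)$$

is confined to $(I_l,B\setminus\{p,q\})$. We obtain

$$\Pr(H,\ s<X\wedge X'\le t)\le G_p'(I_l)+G_q(I_l)+G_{B\setminus\{p,q\}}(I_l)+L_l .$$

Thus $Z_H(t)-Z_H(s)\le\omega(I_l)+L_l$.

Now take any point of $I$, and go back to the last left endpoint at which $Z_H\le m\rho'+m\omega(I)$. There is one, since $Z_H(a)=0$. The interval that starts there and the final, possibly incomplete, interval contribute at most $\rho'$ each. Every interval between them contributes at most $\omega(I_l)+L_l$. $\square$

**Lemma 5.3.** *Suppose that Condition 2.1(i) holds and that two sweeps stay in $(0,1)^d$ on $[s,b]$. Then $dG_j=\Phi_j(F)\,dF_j$ there, and likewise for $F'$. Put*

$$x=F'-F,\qquad F^\lambda=F+\lambda x,\qquad \bar\Phi_j=\int_0^1\Phi_j(F^\lambda)\,d\lambda,\qquad \xi_j=\bar\Phi_jx_j,$$

$$d\bar A_{lj}=-\frac1{\bar\Phi_l}\int_0^1\Phi_{lj}(F^\lambda)\,dF_j^\lambda\,d\lambda\quad(l\ne j),\qquad d\bar A_{ll}=-\sum_{j\ne l}d\bar A_{lj}.$$

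*The product integral $\bar{\mathcal P}$ of $\bar A$ is a stochastic matrix. With $\xi$ and $\Delta$ written as row vectors,*

$$\xi(t)=\xi(s)\bar{\mathcal P}(s,t)+\int_s^td\Delta(w)\,\bar{\mathcal P}(w,t),\qquad s\le t\le b.\tag{5.6}$$

*Proof.* The mass removed by cause $j$ during an interval is at most the increase of $\Phi$ obtained by moving coordinate $j$ alone. Refining partitions gives $dG_j\le\Phi_j(F)\,dF_j$. The sums of the two sides over $j$ agree by the chain rule, so equality holds for each $j$.

Differentiate $\Phi_j(F^\lambda)\,dF_j^\lambda$ with respect to $\lambda$ and integrate over $[0,1]$. This gives

$$d\Delta_j=\bar\Phi_j\,dx_j+\sum_lx_l\int_0^1\Phi_{jl}(F^\lambda)\,dF_j^\lambda\,d\lambda .$$

On the other hand,

$$d\xi_j=\bar\Phi_j\,dx_j+x_j\sum_l\int_0^1\Phi_{jl}(F^\lambda)\,dF_l^\lambda\,d\lambda .$$

On subtraction the terms with $l=j$ cancel, leaving $d\xi=d\Delta+\xi\,d\bar A$. The solution of this linear equation is (5.6), see [12]. Finally, $d\bar A$ has nonnegative off-diagonal entries and zero row sums. $\square$

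**Lemma 5.4.** *Suppose that Condition 2.1(i) holds.*

(i) *If $u\in[0,1)^d$ and $D(u,u')=0$, then $u'=u$.*

(ii) *Any continuous nondecreasing functions $G_j^*$ with $G_j^*(0)=0$ and $G^*=\sum_jG_j^*\le1$ are generated by some sweep.*

*Proof.* Since $\Phi_j>0$, and increments in one coordinate grow when the other coordinates are lowered, $\Phi$ is strictly increasing in each coordinate on $[0,1)^d$. If $D(u,u')=0$, then $\Phi(u\vee u')=\Phi(u)=\Phi(u')$. This proves (i).

For (ii), divide time into intervals of $G^*$-mass at most $1/k$. In each interval $I$, move the coordinates one after another so that cause $j$ removes mass $G_j^*(I)$. By Helly's theorem, a subsequence of these paths $F^{(k)}$ converges pointwise to a monotone path $F$ with $\Phi(F)=G^*$. Strict monotonicity of $\Phi$ makes $F$ continuous on $\{G^*<1\}$. If $G^*$ reaches one at a finite time, we keep $F$ at its left limit from then on.

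Almost surely no $V_j$ is a level at which $F_j$ is flat. By absolute continuity of $\mu$, finite latent times are also almost surely untied. Hence, for $G^*(t)<1$, the indicator of $\{X^{(k)}\le t,J^{(k)}=j\}$ converges almost surely to that of $\{X\le t,J=j\}$. Thus $G_j=G_j^*$ at these $t$, and by continuity everywhere. $\square$

## 6. Proof of Proposition 2.1

### 6.1. Parts (i) and (ii)

We treat both parts together. Suppose that, for all nonrandom intervals $I$,

$$\mathrm E\,\omega(I)\le\varepsilon^\beta G(I)^{1-\beta}.$$

In part (i) this holds without the expectation, with $\beta=1$ and any $\varepsilon>2\eta$. In part (ii) it holds by (5.2), with $\beta=1/2$ and $\varepsilon=C^2d^2/n$. We may assume that $\varepsilon\le1$, since $D\le1$. Define $\gamma_m$ by

$$1/\gamma_m=1/\beta+\lceil m/2\rceil-1 .$$

We claim that whenever $G(I)\le h$ and $h\ge\varepsilon$, there is a variable $L_m(I)\geq 0$ that bounds $Z_H$ for all events confined to $(I,B)$ with $|B|=m$, and satisfies

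$$\mathrm EL_m(I)\le C_m\,\varepsilon^{\gamma_m}h^{1-\gamma_m}.$$

For $m=1,2$, take $L_m(I)=3\omega(I)$.

Let $m\ge3$, and write $\gamma=\gamma_m$ and $\gamma'=\gamma_{m-2}$. Then $\gamma\le\gamma'\le\beta$ and $(1-\gamma)\gamma'=\gamma$. Put $\rho=\varepsilon^\gamma h^{1-\gamma}$, which lies in $[\varepsilon,h]$. Divide $I$ into at most $2h/\rho$ nonrandom intervals of $G$-mass at most $\rho$. Let $L_m(I)$ be the bound of Lemma 5.2(ii) with $L_l=L_{m-2}(I_l)$.

We have $\mathrm E\omega(I)\le\rho$ and $\mathrm E\omega(I_l)\le\varepsilon^{\gamma'}\rho^{1-\gamma'}$. By induction, $\mathrm EL_m(I)$ is at most a constant times

$$\rho+\frac h\rho\,\varepsilon^{\gamma'}\rho^{1-\gamma'}=\rho+h(\varepsilon/h)^{(1-\gamma)\gamma'}=2\rho .$$

This proves the claim.

Apply it with $I=(0,b]$, $h=1$, $B=\{1,\dots,d\}$ and $H$ the whole space. By (5.1), $D(F'(t),F(t))\le2L_d(I)+d\,\omega(I)$ for $t\le b$. Letting $b\to\infty$ gives

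$$\mathrm E\sup_tD(F'(t),F(t))\le C_d\,\varepsilon^{\gamma_d}.$$

For $\beta=1$ we have $\gamma_d=1/\lceil d/2\rceil$, and for $\beta=1/2$ we have $\gamma_d=\alpha_d$. Almost sure convergence follows from the Glivenko–Cantelli theorem.

### 6.2. Part (iii)

Use (5.4) and (5.5) with $a=0$ and $H$ the whole space. Together with (5.1) they give

$$D(F'(t),F(t))\le|\Delta_p(s)+\Delta_q(s)|+\{\Delta_p(t)-\Delta_p(s)\}-\{\Delta_q(t)-\Delta_q(s)\}.$$

The right-hand side equals $\Delta_p(t)-\Delta_q(t)$ plus either $2\Delta_q(s)$ or $-2\Delta_p(s)$. Hence

$$D(F'(t),F(t))\le4\max_j\sup_{w\le t}|\Delta_j(w)|.\tag{6.1}$$

Massart's inequality [15] states that $\Pr(\sup|\hat G_j-G_j|>y)\le2e^{-2ny^2}$. We apply it to both causes with $y=x/4$. $\square$

## 7. Proof of Proposition 2.2

We construct a copula under which one margin at time $t_0$ is a sum of the negative parts of many small parameters. Each pair of causes collects these terms until its capacity is reached, and then passes the total to the next pair.

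### 7.1. The copula

Consider finitely many *piles*, with masses adding to one, and give each cause a *list*, that is, an ordering of the piles. Divide the $j$th axis into consecutive intervals whose lengths are the masses of the piles, in the order of the $j$th list. Each pile then determines a box, over which we spread its mass uniformly. The result is an absolutely continuous copula. As $F_j$ increases, cause $j$ removes what is left of the piles in the order of its list.

Let $m=\lceil d/2\rceil-1$, so that $\alpha_d=1/(m+2)$. Name $2m+1$ of the causes $o,p_1,q_1,\dots,p_m,q_m$. Put

$$R=\lceil n^{1/(m+2)}\rceil,\quad N=R^m,\quad h=\frac1{(8m+4)N},\quad h_i=hR^{i-1},\quad\sigma=\frac h{2R}.$$

For $c\le N$ there are piles $S_c^-$ and $S_c^+$ of mass $h$. For $1\le i\le m$ and $c\le N/R^{i-1}$ there are piles $P_{i,c}$ and $Q_{i,c}$ of mass $2h_i$. The total mass of these piles is $(4m+2)Nh=1/2$. We add a reserve pile of mass $1/2$. The lists begin as follows, where $2\le i\le m$:

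$$\begin{aligned}
o&:\ S_1^-,\ S_1^+,\ S_2^-,\ S_2^+,\ \dots\\
p_1&:\ S_1^+,\ P_{1,1},\ S_2^+,\ P_{1,2},\ \dots\\
q_1&:\ S_1^-,\ Q_{1,1},\ S_2^-,\ Q_{1,2},\ \dots\\
p_i&:\ P_{i-1,R},\ P_{i,1},\ P_{i-1,2R},\ P_{i,2},\ \dots\\
q_i&:\ Q_{i-1,R},\ Q_{i,1},\ Q_{i-1,2R},\ Q_{i,2},\ \dots
\end{aligned}$$

In each list the remaining piles follow in any order. If $d$ is even, the spare cause has an arbitrary list.

### 7.2. The margins

Fix $\theta\in[-\sigma,\sigma]^N$. Time is divided into *phases* of unit length. In each phase a single cause moves until it has removed a prescribed mass. The phases are grouped into cycles. Let $\iota_c=0$ if $c\equiv1\pmod R$, and $\iota_c=1$ otherwise.

Cycle $c$ of level 1 has three phases. In them $o$, $p_1$ and $q_1$ remove, in this order, the masses

$$h+\theta_c,\qquad(2+\iota_c)h-\theta_c,\qquad(1+\iota_c)h.$$

For $i\ge2$, cycle $c$ of level $i$ comes directly after cycle $cR$ of level $i-1$. It has two phases, in which $p_i$ and $q_i$ each remove $(1+\iota_c)h_i+h_{i-1}$.

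Let $t_0$ be the end of the last cycle of level $m$. In one further phase, $o$ moves to $1$ and removes all remaining mass. The other margins then rise to $1$ unobserved. Denote the resulting path by $F^\theta$.

Write $\theta_c^\pm=\max(\pm\theta_c,0)$, and define

$$x_{1,c}=\iota_cx_{1,c-1}+\theta_c^-,\qquad x_{i,c}=\iota_cx_{i,c-1}+x_{i-1,cR}\quad(i\ge2).$$

Then $0\le x_{i,c}\le R^i\sigma=h_i/2$. We claim that after cycle $c$ of level $i$, cause $p_i$ has stopped inside $P_{i,c}$ and removed $h_i+x_{i,c}$ from it. Similarly, $q_i$ has stopped inside $Q_{i,c}$ and removed $h_i-x_{i,c}$ from it.

We verify this by induction in time. In cycle $c$ of level 1 all earlier $S$ piles are empty. So $o$ leaves $\theta_c^-$ in $S_c^-$ and $h-\theta_c^+$ in $S_c^+$. Cause $p_1$ first finds the mass $\iota_c(h-x_{1,c-1})$ in its previous pile. Indeed, if $\iota_c=0$, that pile either does not exist or has been emptied by $p_2$. After also emptying $S_c^+$, cause $p_1$ takes from $P_{1,c}$ the mass

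$$(2+\iota_c)h-\theta_c-\iota_c(h-x_{1,c-1})-(h-\theta_c^+)=h+x_{1,c}.$$

Likewise $q_1$ takes $(1+\iota_c)h-\iota_c(h+x_{1,c-1})-\theta_c^-=h-x_{1,c}$ from $Q_{1,c}$. For $i\ge2$, cause $p_i$ takes from $P_{i,c}$ the mass

$$(1+\iota_c)h_i+h_{i-1}-\iota_c(h_i-x_{i,c-1})-(h_{i-1}-x_{i-1,cR})=h_i+x_{i,c}.$$

The computation for $q_i$ is the same with the signs of the $x$'s reversed. All these amounts lie strictly between $0$ and $2h_i$, which proves the claim.

At time $t_0$ only the reserve, $P_{m,R}$ and $Q_{m,R}$ are nonempty. In particular $G(t_0)\le1/2$. Moreover $x_{m,R}=\Theta(\theta):=\sum_c\theta_c^-$, so

$$D(F^\theta(t_0),F^{\theta'}(t_0))=2|F^\theta_{p_m}(t_0)-F_{p_m}^{\theta'}(t_0)|=2|\Theta(\theta)-\Theta(\theta')|.\tag{7.1}$$

The speed of the moving coordinate is still free. We let it cross empty piles very quickly and otherwise remove mass at a constant rate. The margins are then continuous. Given its phase, $X$ can be made uniform up to total variation error $n^{-2}$, and $J$ is determined by the phase. Up to an error $1/n$, the sample is therefore equivalent to the list of phases in which the observations fall.

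### 7.3. Part (i)

We use the moment matching method of Lepski, Nemirovski and Spokoiny [13], in the form given by Cai and Low [5, Lemma 1]. For every even $k\geq 2$ there are symmetric probability measures $\nu_0,\nu_1$ on $[-1,1]$ with equal moments up to order $k$ and

$$\int|x|\,d\nu_1-\int|x|\,d\nu_0=2\delta_k .$$

Here $\delta_k$ is the uniform distance from $|x|$ to the polynomials of degree $k$. By Bernstein's theorem it is bounded below by a positive constant times $1/k$.

Let $k$ be the smallest even integer with $k\ge\log n$. Under prior $r\in\{0,1\}$, let the variables $\theta_c/\sigma$ be independent with law $\nu_r$. The two prior means of $\Theta$ differ by

$$g=N\sigma\delta_k\ge c_d\,n^{-\alpha_d}/\log n .$$

The prior variances are at most $N\sigma^2$, and $k^2/N\to0$. Hence, under each prior, $\Theta$ lies within $g/4$ of its mean with probability tending to one.

Next we compare the two mixtures of the data. The parameter $\theta_c$ affects only the phases of $o$ and $p_1$ in cycle $c$ of level 1. Their total mass does not depend on $\theta$ and is at most $4h$. Condition on which observations fall in each such pair of phases, and let $n_c$ be their number.

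Relative to $\theta=0$, each of these observations has likelihood ratio $1+\theta_cy$. Here $y$ equals $1/h$ in the first phase and $-1/\{(2+\iota_c)h\}$ in the second. Under $\theta=0$ the $y$'s are independent and centered, with $|y|\le1/h$.

Expand $\prod(1+\theta_cy)$ in the elementary symmetric polynomials of the $y$'s. These are orthogonal, and the one of degree $l$ has second moment at most $\binom{n_c}lh^{-2l}$. The terms of degree at most $k$ have the same average under both priors. So the squared total variation distance between the two conditional mixtures for cycle $c$ is at most

$$\sum_{l>k}\binom{n_c}l(\sigma/h)^{2l}.$$

We have $\mathrm E\binom{n_c}l\le(4nh)^l$ and $4nh(\sigma/h)^2=nh/R^2\le1/12$. The last sum therefore has expectation at most $12^{-k}$. The cycles are conditionally independent under both mixtures, so the total distance is at most $N12^{-k/2}+2/n$. This tends to zero, because $N\le2^mn$ and $k\ge\log n$.

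By (7.1), typical draws from the two priors are at $D$-distance at least $g$ from each other. An estimator with error less than $g/2$ thus tells which prior was used. Consequently, under one of the priors, its error is at least $g/2$ with probability at least $1/2-o(1)$. This proves (i).

### 7.4. Part (ii)

Let $R_l=2^{2^l}$ and $n_l=R_l^{m+2}$. For each $l\ge1$, scale the copula built for $n_l$ by the factor $2^{-l}$, and place it in the cube $[2^{-l},2^{1-l}]^d$ with total mass $2^{-l}$. Together these measures form an absolutely continuous copula.

For the sample size $n_l$, $l\ge2$, we add a first phase in which $o$ moves to $2^{-l}$. This removes all copies with larger index. The preceding argument then applies to the $l$th copy, with $h$, $\sigma$ and $g$ multiplied by $2^{-l}$. Since $2^{-l}\ge1/\log n_l$, part (ii) follows. $\square$

## 8. Proof of Proposition 2.3

### 8.1. The error near the corner

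We first show that

$$\lim_{s\downarrow0}\ \limsup_n\ \sqrt n\,\mathrm E\,D(\hat F(s),F(s))=0.\tag{8.1}$$

For $d=2$ this follows from (6.1) and (5.2).

Let $d\ge3$, and let $C$ now denote constants depending on $d$ and $K$. We smooth the indicator in (5.3), in the spirit of Yamada and Watanabe [21]. Take $G(s)\le1/16$ and $n$ large. Put $r_j=\sqrt{F_j}$ and $\hat r_j=\sqrt{\hat F_j}$, and note that $r_j\le\sqrt G$ and $\hat r_j\le\sqrt{\hat G}$. For $0<z\le n^{-1/2}$, consider the sweep

$$F_j^z=(r_j+z)^2,$$

which stays in $(0,1/2]^d$ on $[0,s]$. By Condition 2.1(ii),

$$\Big|\frac{\partial}{\partial z}\Phi_j(F^z)\Big|\le\sum_l\frac{2K(r_l+z)}{\max(r_l+z,\,r_j+z)^2}\le\frac{2dK}{r_j}.$$

Lemma 5.3 gives $dG_j^z=2\Phi_j(F^z)(r_j+z)\,dr_j$ and $dG_j=2\Phi_j(F)r_j\,dr_j$. Since $0\le\Phi_j\le1$, the total variation of $G_j^z-G_j$ on $(0,s]$ is at most $Cz\sqrt{G(s)}$. As $\Phi$ is 1-Lipschitz in each coordinate, we also have

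$$\Phi(F^z(s))-\Phi(F(s))\le d\big(2z\sqrt{G(s)}+z^2\big).$$

Apply (5.3) to $\hat F$ and $F^z$, use $\hat F\vee F\le\hat F\vee F^z$, and average over $z\in(0,n^{-1/2}]$. With $\chi_j=\min\{1,\sqrt n(\hat r_j-r_j)^+\}$ and $\Delta_j=\hat G_j-G_j$, we obtain

$$\Phi(\hat F\vee F)(s)-\Phi(F)(s)\le\sum_j\int_0^s\chi_j\,d\Delta_j+C\Big(\sqrt{G(s)/n}+\frac1n\Big).\tag{8.2}$$

The integrals are over the enlarged axis. An inserted interval of cause $j$ carries mass $1/n$, and on it $\chi_j$ increases by at most $\sqrt n$ times the increase of $\hat r_j$. Hence the $j$th integral is at most

$$\int_{(0,s]}\chi_j(w-)\,d(\hat G_j-G_j)(w)+\sqrt{\hat G(s)/n},$$

where the integral is now over the original axis.

The process $\chi_j(w-)$ is predictable and bounded by one. The compensator of $\hat G_j$ is $\int(1-\hat G(w-))\,dG_j(w)/(1-G(w))$. The expectation of the last integral is therefore at most

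$$\int_0^s\frac{\mathrm E|\hat G(w-)-G(w)|}{1-G(w)}\,dG_j(w)\le C\sqrt{G(s)/n}.$$

Finally, $D(\hat F,F)=2\{\Phi(\hat F\vee F)-\Phi(F)\}-(\hat G-G)$. So (8.2) yields $\mathrm ED(\hat F(s),F(s))\le C(\sqrt{G(s)/n}+1/n)$, which proves (8.1).

### 8.2. Part (i)

By Proposition 2.1(i), Lemma 5.4(i) and compactness, $\hat F\to F$ uniformly on $[0,b]$ almost surely. This also holds on the enlarged axis. Fix $s\in(0,a)$. For large $n$ both paths stay in a compact subset of $(0,1)^d$ on $[s,b]$, and (5.6) applies with $F'=\hat F$.

As $u'\to u$ in the open cube, $D(u,u')=(1+o(1))\sum_j\Phi_j(u)|u_j'-u_j|$. Since $\bar{\mathcal P}$ is stochastic,

$$\sup_t\|\xi(s)\bar{\mathcal P}(s,t)\|_1\le\|\xi(s)\|_1=(1+o(1))\,D(\hat F(s),F(s)).\tag{8.3}$$

On $[s,b]$ the integrands defining $\bar A$ converge uniformly to continuous limits. The integrators are monotone and converge uniformly as well. Thus $\int_s^{\cdot}(d\bar A-dA)\to0$ uniformly, and the variations stay bounded. Integrating by parts in Duhamel's formula [12],

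$$\bar{\mathcal P}(w,t)-\mathcal P(w,t)=\int_w^t\bar{\mathcal P}(w,v)\,d(\bar A-A)(v)\,\mathcal P(v,t),$$

shows that $\bar{\mathcal P}-\mathcal P\to0$ uniformly. Its variation in $w$ is bounded uniformly in $n$ and $t$.

The process $\sqrt n\Delta$ is asymptotically equicontinuous. With high probability it is therefore uniformly close to a step function on a fixed partition, whose variation is $O_P(1)$. The integral of $\bar{\mathcal P}-\mathcal P$ against this step function is $o_P(1)$. Integration by parts bounds the remainder by a constant times the approximation error. Hence

$$\sup_{s\le t\le b}\Big\|\int_s^td\Delta(w)\,(\bar{\mathcal P}-\mathcal P)(w,t)\Big\|_1=o_P(n^{-1/2}).\tag{8.4}$$

For $w\le s$ we have $\mathcal P(w,t)=\mathcal P(w,s)\mathcal P(s,t)$, and all entries lie in $[0,1]$. Consequently

$$\mathrm E\sup_{s\le t\le b}\Big\|\int_{(0,s]}d\Delta(w)\,\mathcal P(w,t)\Big\|_1\le d\sqrt{G(s)/n}.\tag{8.5}$$

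Combine (5.6) with (8.1) and (8.3)–(8.5), letting first $n\to\infty$ and then $s\downarrow0$. This gives, uniformly on $[a,b]$,

$$\xi(t)=\int_{(0,t]}d(\hat G-G)(w)\,\mathcal P(w,t)+o_P(n^{-1/2}).$$

The part of the integral over $(0,a]$ is an average of bounded centered vectors multiplied by $\mathcal P(a,t)$. By integration by parts, the rest is a continuous linear image of $\hat G-G$. Weak convergence follows from Donsker's theorem and the central limit theorem, applied jointly. Dividing $\xi_j$ by $\bar\Phi_j$, which converges uniformly to $\Phi_j(F)$, gives the expansion with influence function (2.2).

### 8.3. Part (ii)

Let $f(X,J)$ be bounded with mean zero. For small $\varepsilon$, multiply the law of $(X,J)$ by $1+\varepsilon f$. By Lemma 5.4(ii), the new law is generated by some margins $F^{(\varepsilon)}$. The tangent space of the model is thus the space of all centered square integrable functions.

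Lemma 5.1, applied in both directions, gives

$$D(F^{(\varepsilon)}(s),F(s))\le2|\varepsilon|\,\|f\|_\infty G(s).$$

We repeat Section 8.2 with this bound in place of (8.1). Now $\Delta_j/\varepsilon=\int f\,dG_j$ is a fixed function of bounded variation, so the counterparts of (8.4) and (8.5) are immediate. We obtain

$$\lim_{\varepsilon\to0}\frac{F_j^{(\varepsilon)}(t)-F_j(t)}\varepsilon=\mathrm E[\varphi_{tj}f].$$

Thus $\varphi_{tj}-\mathrm E\varphi_{tj}$ is the canonical gradient of $F_j(t)$. An estimator that is asymptotically linear in the canonical gradient is regular and efficient [20, Lemma 25.23]. Part (i) completes the proof. $\square$
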